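\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newenvironment{stmt}[1]{\par\medskip\noindent\textbf{#1.}\ \itshape}{\par\medskip}
\newenvironment{rmk}[1]{\par\medskip\noindent\textbf{#1.}\ }{\par\medskip}
\newcommand{\Par}{\mathcal P}

\title[Shifted Macdonald polynomials]{A short proof of the combinatorial formula\\ for shifted Macdonald polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05E05, 33D52}
\keywords{Shifted Macdonald polynomials, interpolation, branching rule, $q$-integral}

\begin{document}

\begin{abstract}
We give a short proof of Okounkov's combinatorial formula for shifted Macdonald polynomials. It uses one first order difference operator and a count of the roots of a polynomial in one variable. Only standard facts about ordinary Macdonald polynomials are assumed. The existence of the shifted polynomials, their highest term and their extra vanishing are proved along the way. The $q$-integral representations, on which the original proof rests, are then recovered as consequences.
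\end{abstract}

\maketitle

\section*{\S1 Introduction}

The Schur function $s_\mu$ is a sum of monomials indexed by tableaux of shape $\mu$. It is the highest term of the shifted Schur function $s^*_\mu$ of Okounkov and Olshanski \cite{OO}, which is symmetric in the variables $x_i-i$ and vanishes at every partition not containing $\mu$. To pass from $s_\mu$ to $s^*_\mu$ one subtracts from each variable the content of its square:
\[
s^*_\mu(x)=\sum_T\ \prod_{(i,j)\in\mu}\bigl(x_{T(i,j)}-(j-i)\bigr).
\]
The sum is over \emph{reverse tableaux}, whose entries decrease weakly along rows and strictly down columns.

Macdonald polynomials $P_\mu$ have a similar inhomogeneous version. Let $\mu$ have at most $n$ parts. The \emph{shifted Macdonald polynomial} $P^*_\mu(x_1,\dots,x_n)$ is required to be symmetric in the variables $x_it^{-i}$ and to satisfy
\[
\deg P^*_\mu=|\mu|,\qquad
P^*_\mu(q^{\lambda_1},\dots,q^{\lambda_n})=H(\mu)\,\delta_{\lambda\mu}
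\quad\text{for }|\lambda|\le|\mu|,\ \ell(\lambda)\le n.
\tag{1.1}
\]
Here $\lambda$ is a partition and
\[
H(\mu)=\prod_{(i,j)\in\mu}q^{j-1}t^{2-2i}\bigl(q^{\mu_i-j+1}t^{\mu'_j-i}-1\bigr).
\]
The main theorem of \cite{Ok1}, stated there as formula (1.4) and as Theorem III, is the \emph{combinatorial formula}
\[
P^*_\mu(x)=\sum_T\psi_T\prod_{(i,j)\in\mu}t^{1-T(i,j)}\bigl(x_{T(i,j)}-q^{j-1}t^{1-i}\bigr).
\tag{1.2}
\]
The sum is over reverse tableaux with entries in $\{1,\dots,n\}$, and $\psi_T$ is the weight of $T$ in Macdonald's tableau formula for $P_\mu$. The purpose of this paper is to prove (1.2) from the beginning by a short argument.

The polynomials $P^*_\mu$ were first studied by Knop and Sahi \cite{KS,K,S}, who proved that they exist and found their highest term. Knop \cite{K} also proved the \emph{extra vanishing}, namely that $P^*_\mu(q^\lambda)=0$ unless $\mu\subseteq\lambda$, by means of nonsymmetric polynomials and Hecke operators.

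The proof of (1.2) in \cite{Ok1} starts with a $q$-integral representation of $P_\mu$ and transfers it to $P^*_\mu$. This gives the extra vanishing and a triangular expansion of $P^*_\mu$ in the $P_\nu$. Three further propositions restrict the terms of the branching rule. The zeros of the branching coefficients are then found by a nested induction that keeps track of lexicographically leading monomials. Okounkov extended the formula to type $BC$ in \cite{Ok3}, and noted in \cite[Remark 4.2]{Ok4} that the argument used there derives a tableau formula from extra vanishing. Rains \cite[\S3]{R} gave another proof in type $BC$, from which (1.2) follows by a limit. He constructs a commuting family of difference operators, which have $2^n$ terms and also shift a parameter, and obtains from them recurrences for the branching coefficients.

Our proof has two steps. In \S3 we add terms of lower degree to $P_\mu$ so as to get an eigenfunction of one first order operator. A minimal partition at which this eigenfunction does not vanish has to be $\mu$. This gives the existence, the highest term and the extra vanishing together. In \S4 we subtract the proposed branching rule from the eigenfunction. If the difference were not zero, a suitable specialization of it would be a nonzero polynomial in one variable with more roots than its degree. No integrals, Hecke algebras or commuting families are needed, and neither is an explicit formula for $\psi_T$.

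Several ingredients are borrowed. Up to an additive constant and a change of variables, our operator is the first Knop--Sahi operator, called $D_1$ in \cite[\S3]{Ok2}. Extra vanishing is deduced from difference operators in \cite{KS,K}, and by a recursion over partitions close to ours in \cite[\S3]{R}. The idea of finding zeros by moving one variable past the others comes from \cite[\S5]{Ok1}. The change we make is to apply it to \emph{values} of the polynomial (Lemma 4.1) instead of to branching coefficients. A single root count then replaces both the nested induction and the propositions restricting the terms. We have not found this argument in the literature.

The proof of (1.2) ends in \S4. In \S5 we reverse the order of \cite{Ok1} and deduce its two $q$-integral representations.

\section*{\S2 Notations}

Until \S5 the ground field is $\mathbb Q(q,t)$. Let $\Lambda(n)$ be the algebra of symmetric polynomials in $n$ variables. Let $\Par(n)$ be the set of partitions with at most $n$ parts, padded with zeros and identified with their diagrams. For $\mu\in\Par(n)$ and $\nu\in\Par(n-1)$ write $\nu\prec\mu$ if
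\[
\mu_1\ge\nu_1\ge\mu_2\ge\dots\ge\nu_{n-1}\ge\mu_n .
\]
Put $V(x)=\prod_{i<j}(x_i-x_j)$. Let $\tau_i$ be the substitution $x_i\mapsto x_i/q$, and set
\[
A_i=\prod_{j\ne i}\frac{x_i-tx_j}{x_i-x_j},\qquad
D=\sum_{i=1}^nA_i\tau_i,\qquad
e(\mu)=\sum_{i=1}^nq^{-\mu_i}t^{i-1}.
\]
Note that $e(\mu)$ determines $\mu\in\Par(n)$.

We use three facts from \cite[Chapter VI]{M}. First, the $P_\mu$ with $\mu\in\Par(n)$ form a homogeneous basis of $\Lambda(n)$, and $P_\mu$ is $x^\mu$ plus monomials that are lower in the dominance order. Second,
\[
DP_\mu=e(\mu)P_\mu .
\tag{2.1}
\]
This is Macdonald's eigenvalue equation with parameters $1/q,1/t$, combined with $P_\mu(x;1/q,1/t)=P_\mu(x;q,t)$; see \cite[VI.4]{M}. Third, for $y=(y_1,\dots,y_{n-1})$,
\[
P_\mu(u,y)=\sum_{\nu\prec\mu}\psi_{\mu/\nu}\,u^{|\mu|-|\nu|}P_\nu(y),
\tag{2.2}
\]
with coefficients $\psi_{\mu/\nu}\in\mathbb Q(q,t)$ independent of $n$; see \cite[VI.7]{M}. The coefficient of $x^\mu$ in (2.2) shows that $\psi_{\mu/\nu}=1$ for $\nu=(\mu_2,\dots,\mu_n)$.

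A reverse tableau $T$ is the same as a chain $\mu=\mu^{(0)}\succ\mu^{(1)}\succ\dots\succ\mu^{(n)}=\varnothing$, where $\mu^{(k)}$ consists of the squares with entries greater than $k$. Its weight is $\psi_T=\prod_k\psi_{\mu^{(k-1)}/\mu^{(k)}}$.

It is convenient to work with symmetric polynomials and to shift the interpolation nodes instead. For $\lambda\in\Par(n)$ put
\[
z_n(\lambda)=(q^{\lambda_1}t^{n-1},\,q^{\lambda_2}t^{n-2},\,\dots,\,q^{\lambda_n}).
\]

\begin{stmt}{Lemma 2.1}
Fix an integer $m$. If a polynomial in $x_1,\dots,x_k$ vanishes at $(q^{\kappa_1}t^{n-1},\dots,q^{\kappa_k}t^{n-k})$ for all integers $\kappa_1\ge\dots\ge\kappa_k\ge m$, then it is zero.
\end{stmt}

\begin{proof}
For fixed $\kappa_2,\dots,\kappa_k$ there are infinitely many roots in $x_1$. So the coefficient of each power of $x_1$ vanishes for all $\kappa_2\ge\dots\ge\kappa_k\ge m$. Repeat with $x_2,\dots,x_k$.
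\end{proof}

\section*{\S3 Vanishing property}

The following theorem is due to Knop and Sahi \cite{K,S}.

\begin{stmt}{Theorem I}
For each $\mu\in\Par(n)$ there is a polynomial $I_\mu\in\Lambda(n)$ such that
\begin{gather*}
I_\mu=P_\mu+\text{terms of lower degree},\tag{3.1}\\
I_\mu(z_n(\mu))\ne0,\qquad I_\mu(z_n(\lambda))=0\quad\text{unless }\mu\subseteq\lambda.\tag{3.2}
\end{gather*}
\end{stmt}

We shall obtain $I_\mu$ as an eigenfunction of the operator
\[
L=D-\sum_{i=1}^n\frac{A_i}{x_i}\,(\tau_i-1).
\]
It is triangular in two ways: with respect to the degree, and with respect to the nodes.

\begin{stmt}{Lemma 3.1}
The operator $L$ preserves $\Lambda(n)$, and $LP_\mu-e(\mu)P_\mu$ has degree less than $|\mu|$.
\end{stmt}

\begin{proof}
Each $(\tau_iP_\mu-P_\mu)/x_i$ is a polynomial. So $(D-L)P_\mu$ is a symmetric rational function whose product with $V(x)$ is a polynomial. That product is skew-symmetric, hence divisible by $V(x)$. Thus $(D-L)P_\mu$ is a polynomial, homogeneous of degree $|\mu|-1$. Now use (2.1).
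\end{proof}

\begin{stmt}{Lemma 3.2}
For $f\in\Lambda(n)$ and $\lambda\in\Par(n)$,
\[
(Lf)(z_n(\lambda))=e(\lambda)f(z_n(\lambda))+\sum_\kappa c_{\lambda\kappa}\,f(z_n(\kappa))
\]
with some constants $c_{\lambda\kappa}$, where $\kappa$ runs over the partitions obtained from $\lambda$ by removing one square.
\end{stmt}

\begin{proof}
The function $w^{-2}\prod_j(w-tx_j)/(w-x_j)$ has residue $(1-t)A_i/x_i$ at $w=x_i$, residue $(t-1)t^{n-1}\sum_j1/x_j$ at $w=0$, and no residue at infinity. Hence $\sum_iA_i/x_i=t^{n-1}\sum_i1/x_i$, and
\[
L=t^{n-1}\sum_i\frac1{x_i}+\sum_i\Bigl(1-\frac1{x_i}\Bigr)A_i\,\tau_i .
\]
Evaluate at $x=z_n(\lambda)$, a point with distinct nonzero coordinates. The first term becomes $e(\lambda)$. The shift $\tau_i$ replaces $\lambda_i$ by $\lambda_i-1$. If the result is not a partition, there are two cases. Either $i<n$ and $\lambda_i=\lambda_{i+1}$, so that $x_i=tx_{i+1}$ and $A_i=0$. Or $i=n$ and $\lambda_n=0$, so that $x_n=1$. In both cases the coefficient of $\tau_i$ vanishes.
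\end{proof}

\begin{proof}[Proof of the theorem]
By Lemma 3.1, the operator $L-e(\mu)$ is triangular on the symmetric polynomials of degree less than $|\mu|$, with nonzero diagonal entries $e(\nu)-e(\mu)$. It is therefore invertible on this space, which contains $(L-e(\mu))P_\mu$. So there is an $I_\mu$ of the form (3.1) with
\[
LI_\mu=e(\mu)I_\mu .
\]
By Lemma 2.1, the set of $\lambda\in\Par(n)$ with $I_\mu(z_n(\lambda))\ne0$ is not empty. Let $\lambda$ be any element of it that is minimal under inclusion. Lemma 3.2 gives
\[
e(\mu)\,I_\mu(z_n(\lambda))=e(\lambda)\,I_\mu(z_n(\lambda)),
\]
so $\lambda=\mu$. Thus $\mu$ is the only minimal element of the set, which is (3.2).
\end{proof}

By (3.1), the $I_\nu$ with $|\nu|\le d$ form a basis of the symmetric polynomials of degree at most $d$.

\begin{stmt}{Corollary 3.3}
Suppose $f\in\Lambda(n)$ has degree at most $|\mu|$ and vanishes at $z_n(\lambda)$ for all $\lambda\ne\mu$ with $|\lambda|\le|\mu|$. Then $f$ is a multiple of $I_\mu$.
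\end{stmt}

\begin{proof}
If $I_\lambda$ occurs in the expansion of $f$ and $|\lambda|$ is as small as possible, then $f(z_n(\lambda))\ne0$ by (3.2). Hence $\lambda=\mu$. Since $\deg f\le|\mu|$, no other term can occur.
\end{proof}

\section*{\S4 Combinatorial formula}

Return to the shifted variables by setting
\[
P^*_\mu(x_1,\dots,x_n)=t^{(1-n)|\mu|}\,I_\mu(x_1t^{n-1},x_2t^{n-2},\dots,x_n).
\tag{4.1}
\]
We now prove the main theorem.

\begin{stmt}{Theorem II}
The polynomial \textup{(4.1)} is the unique polynomial that is symmetric in the $x_it^{-i}$ and satisfies \textup{(1.1)}. It obeys the branching rule
\[
P^*_\mu(x_1,\dots,x_n)=\sum_{\nu\prec\mu}\psi_{\mu/\nu}\,t^{-|\nu|}
\prod_{(i,j)\in\mu/\nu}\bigl(x_1-q^{j-1}t^{1-i}\bigr)\;P^*_\nu(x_2,\dots,x_n)
\tag{4.2}
\]
and is given by the combinatorial formula \textup{(1.2)}.
\end{stmt}

For a square $s=(i,j)$ put $c(s)=q^{j-1}t^{n-i}$. Different squares have different values of $c(s)$.

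\begin{stmt}{Lemma 4.1}
Let $\mu\in\Par(n)$ and $\lambda\in\Par(n-1)$. If a square $s$ lies in $\mu$ but not in $\lambda$, then
\[
I_\mu\bigl(c(s),\,z_{n-1}(\lambda)\bigr)=0 .
\]
\end{stmt}

\begin{proof}
Let $s=(i,j)$, so that $\lambda_i\le j-1<\mu_i$. For any integers $\kappa_1\ge\dots\ge\kappa_{i-1}\ge j-1$, the sequence
\[
(\kappa_1,\dots,\kappa_{i-1},\ j-1,\ \lambda_i,\dots,\lambda_{n-1})
\]
is a partition that does not contain $\mu$. By (3.2) and Lemma 2.1,
\[
I_\mu\bigl(x_1,\dots,x_{i-1},\ c(s),\ q^{\lambda_i}t^{n-1-i},\dots,q^{\lambda_{n-1}}\bigr)=0
\]
identically in $x_1,\dots,x_{i-1}$. Put $x_k=q^{\lambda_k}t^{n-1-k}$ for $k<i$, and use the symmetry of $I_\mu$ to move $c(s)$ to the front.
\end{proof}

\begin{proof}[Proof of the theorem]
Under (4.1), the rule (4.2) becomes
\[
I_\mu(u,y)=\sum_{\nu\prec\mu}\psi_{\mu/\nu}\prod_{s\in\mu/\nu}\bigl(u-c(s)\bigr)\,I_\nu(y).
\tag{4.3}
\]
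Let $R(u,y)$ be the left side minus the right side. It is symmetric in $y$. By (3.1) and (2.2), its total degree is less than $|\mu|$. Hence
\[
R(u,y)=\sum_{\lambda\in\Par(n-1)}r_\lambda(u)\,I_\lambda(y),\qquad \deg r_\lambda<|\mu|-|\lambda| .
\]
Suppose $R\ne0$, and choose $\lambda$ with $r_\lambda\ne0$ and $|\lambda|$ as small as possible. By (3.2), the polynomial $R(u,z_{n-1}(\lambda))$ is a nonzero multiple of $r_\lambda(u)$.

Let $s$ be a square of $\mu$ not in $\lambda$. Both sides of (4.3) vanish at $u=c(s)$, $y=z_{n-1}(\lambda)$. For the left side this is Lemma 4.1. On the right side only terms with $\nu\subseteq\lambda$ survive, and each of them contains the factor $u-c(s)$. There are at least $|\mu|-|\lambda|$ such squares, so $r_\lambda$ has more roots than its degree. This contradiction proves (4.3) and (4.2).

Iterating (4.2) gives (1.2), because $|\mu^{(1)}|+\dots+|\mu^{(n)}|=\sum_{s\in\mu}(T(s)-1)$.

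By Theorem I and Corollary 3.3, it remains only to check that $P^*_\mu(q^\mu)=H(\mu)$. Put $x=q^\mu$ in (4.2) and let $\eta=(\mu_2,\dots,\mu_n)$. Every $\nu\prec\mu$ contains $\eta$, so by (3.2) only the term $\nu=\eta$ survives. We have $\psi_{\mu/\eta}=1$, and $\mu/\eta$ consists of the squares $(\mu'_j,j)$ with $1\le j\le\mu_1$. Since $\sum_j(\mu'_j-1)=|\eta|$,
\[
\frac{P^*_\mu(q^\mu)}{P^*_\eta(q^\eta)}
=t^{-|\eta|}\prod_{j=1}^{\mu_1}\bigl(q^{\mu_1}-q^{j-1}t^{1-\mu'_j}\bigr)
=t^{-2|\eta|}\prod_{j=1}^{\mu_1}q^{j-1}\bigl(q^{\mu_1-j+1}t^{\mu'_j-1}-1\bigr).
\]
The last expression is $H(\mu)/H(\eta)$, and induction on $n$ finishes the proof.
\end{proof}

\begin{rmk}{Remark 4.2}
A reverse tableau containing the entry $n$ has it in the square $(1,1)$, so its term in (1.2) is divisible by $x_n-1$. Hence $P^*_\mu(x_1,\dots,x_{n-1},1)=P^*_\mu(x_1,\dots,x_{n-1})$ for $\ell(\mu)<n$. Therefore (1.2) also holds in infinitely many variables.
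\end{rmk}

The triangular expansion \cite[Proposition 4.5]{Ok1} is a step in the original proof. Here it is a consequence.

\begin{stmt}{Corollary 4.3}
The difference $I_\mu-P_\mu$ is a linear combination of the $P_\nu$ with $\nu\subsetneq\mu$.
\end{stmt}

\begin{proof}
Let $U\subset\Lambda(n)$ be the span of the $I_\nu$ with $\nu\subseteq\mu$. Remark 4.2, applied in $n+1$ variables, gives $t^{|\nu|}I_\nu(x/t)=I_\nu(1,x)$, and this lies in $U$ by (4.3). So $U$ is invariant under $x\mapsto x/t$, and therefore contains the homogeneous components of its elements. In particular it contains the $P_\nu$ with $\nu\subseteq\mu$. They span $U$ by a dimension count, and (3.1) completes the proof.
\end{proof}

\section*{\S5 $q$-Integral representation}

Nothing above depends on this section. Let $q$ and $t$ now be complex numbers with $0<|q|,|t|<1$. Each $\psi_{\mu/\nu}$ is a product of factors $(1-q^at^b)^{\pm1}$ with $a,b\ge0$ and $a+b>0$ \cite[VI.6.24]{M}. By (2.2) and (4.3), the coefficients of $P_\mu$ and $I_\mu$ are thus holomorphic in $|t|<1$. Since $H(\mu)\ne0$, Theorem I and Corollary 3.3 remain true for these values of $q$ and $t$.

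Write $(a)_\infty=\prod_{k\ge0}(1-aq^k)$ and
\[
\int_b^ag(y)\,d_qy=(1-q)\sum_{k\ge0}q^k\bigl(a\,g(aq^k)-b\,g(bq^k)\bigr).
\]
Put
\[
w(a)=\frac{(qa)_\infty}{(ta)_\infty},\qquad
\Delta(x)=V(x)\prod_{i\ne j}w(x_i/x_j).
\]
For $n\ge2$ and a symmetric polynomial $f(y_1,\dots,y_{n-1})$ define
\[
(Kf)(x)=\frac1{\Delta(x)}\int_{x_2}^{x_1}d_qy_1\cdots\int_{x_n}^{x_{n-1}}d_qy_{n-1}\;
f(y)\,V(y)\prod_{i,j}w(y_i/x_j).
\]
Here the $x_i$ are nonzero and $x_i/x_j\notin q^{\mathbb Z}$ for $i\ne j$. Finally, let
\[
C(\mu,n)=\prod_{i=1}^{n-1}(1-q)\,
\frac{(q)_\infty\,(q^{\mu_i}t^{n-i+1})_\infty}{(t)_\infty\,(q^{\mu_i}t^{n-i})_\infty}.
\]
For $t=q^\theta$ the $i$-th factor is the $q$-beta integral \cite[1.11.7]{GR}
\[
B_q(\mu_i+(n-i)\theta,\theta)=\int_0^1v^{\mu_i+(n-i)\theta-1}\,w(v)\,d_qv .
\tag{5.1}
\]

\begin{stmt}{Theorem III}
For $\mu\in\Par(n-1)$ we have, as meromorphic functions of $t$,
\[
KI_\mu=C(\mu,n)\,I_\mu,\qquad KP_\mu=C(\mu,n)\,P_\mu .
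\]
\end{stmt}

The next lemma and the leading term computation after it follow \cite[\S3]{Ok1}, and the determinant in the lemma goes back to \cite[\S10]{OO}. What we avoid are the commutation of $K$ with the Macdonald operator and the evaluation of the integral at $q^\mu$.

\begin{stmt}{Lemma 5.1}
Let $t=q^\theta$ with $\theta$ a positive integer. Then $K$ sends a homogeneous symmetric polynomial to a homogeneous symmetric polynomial of the same degree. It does not change if the upper limits $x_i$ are replaced by $qx_i/t$.
\end{stmt}

\begin{proof}
Now $w(a)=\prod_{s=1}^{\theta-1}(1-q^sa)$. Multiply the integrand and $\Delta(x)$ by $(x_1\cdots x_n)^{(n-1)(\theta-1)}$. The weight $\prod w(y_i/x_j)$ becomes $\prod_iW(y_i)$ and the denominator becomes $\widetilde\Delta$, where
\[
W(y)=\prod_{j=1}^n\prod_{s=1}^{\theta-1}(x_j-q^sy),\qquad
\widetilde\Delta=V(x)\prod_{i\ne j}\prod_{s=1}^{\theta-1}(x_j-q^sx_i).
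\]
The polynomial $f(y)V(y)$ is a linear combination of determinants $\det[y_i^{m_k}]$. Put $G_k(a)=\int_0^ay^{m_k}W(y)\,d_qy$, a polynomial in $a$ whose coefficients are symmetric polynomials in $x$. The integral of one determinant is
\[
\det\bigl[G_k(x_i)-G_k(x_{i+1})\bigr]_{i,k=1}^{n-1}
=\det\bigl[G_1(x_i),\dots,G_{n-1}(x_i),1\bigr]_{i=1}^n ,
\]
which is skew-symmetric in $x$. From $G_k(a)-G_k(qa)=(1-q)a^{m_k+1}W(a)$ we get
\[
G_k(x_j/q^s)=G_k(x_j),\qquad 0\le s\le\theta-1 .
\]
The case $s=\theta-1$ is the claim about the upper limits. Moreover, two rows of the $n\times n$ determinant coincide whenever $x_i=x_j/q^s$ with $i\ne j$. So it is divisible by $\widetilde\Delta$, and the quotient is symmetric. Rescaling $x$ and $y$ shows that the degree is preserved, since $\binom{n-1}2+(n-1)=\binom n2$.
\end{proof}

\begin{proof}[Proof of the theorem]
First let $t=q^\theta$ with $\theta$ a positive integer, and evaluate the polynomial $KI_\mu$ at $x=z_n(\lambda)$. For $i\ne j$ the ratio $x_i/x_j$ is $q^m$ with $|m|\ge\theta$, so $\Delta(x)\ne0$. With the upper limits $qx_i/t$, the variable $y_i$ goes from $q^{\lambda_{i+1}}t^{n-1-i}$ to $q^{\lambda_i+1}t^{n-1-i}$. The integral is therefore a finite sum over the points $y=z_{n-1}(\nu)$ with $\nu\prec\lambda$. By (3.2) it vanishes unless $\mu\subseteq\lambda$. Corollary 3.3 gives $KI_\mu=\gamma I_\mu$ for some constant $\gamma$, and the terms of highest degree give $KP_\mu=\gamma P_\mu$.

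To find $\gamma$, put $x_i=\varepsilon^{i-1}$ and $y_i=x_iv_i$. Then $\gamma$ is the $q$-integral, with each $v_i$ going from $\varepsilon$ to $1$, of
\[
\frac{P_\mu(y)}{P_\mu(x)}\cdot
\frac{x_1\cdots x_{n-1}\,V(y)}{V(x)}\cdot
\frac{\prod_{i,j}w(y_i/x_j)}{\prod_{i\ne j}w(x_i/x_j)} .
\]
The three factors are polynomials in $v$. As $\varepsilon\to0$ they tend, coefficient by coefficient, to
\[
\prod_iv_i^{\mu_i},\qquad \prod_iv_i^{n-1-i},\qquad \prod_iw(v_i)\,v_i^{(n-i)(\theta-1)} .
\]
For the third limit, note that $w(av)/w(a)$ tends to $1$ as $a\to0$ and to $v^{\theta-1}$ as $a\to\infty$. By (5.1), $\gamma=C(\mu,n)$.

Now fix $q$ and $x$, and let $t$ vary in the disc $|t|<1$. Only finitely many of the values taken by each $y_i$ produce poles of $w(y_i/x_j)$ in the disc, and away from these poles the sums converge locally uniformly. So both sides of each identity are meromorphic in the disc, including at $t=0$. They agree at the points $t=q^\theta$, which accumulate at $0$. Hence they agree identically.
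\end{proof}

\begin{rmk}{Remark 5.2}
The identity for $P_\mu$ is Theorem I of \cite{Ok1}. For integer $\theta\ge1$, take the upper limits $qx_i/t$ and substitute $x_i\mapsto x_it^{n-i}$, $y_i\mapsto y_it^{n-1-i}$. By (4.1), the identity for $I_\mu$ then becomes Theorem II of \cite{Ok1}, with the constant $t^{|\mu|}C(\mu,n)$.

For other values of $t$ the upper limits have to be left as in the definition of $K$. Indeed, for $n=2$ and $f=1$, changing the limit adds $x_1\int_1^{q/t}w(v)\,w(vx_1/x_2)\,d_qv$ to the integral. As $x_1/x_2\to0$, the integral in this expression tends to
\[
\int_1^{q/t}w(v)\,d_qv=-\frac{1-q}{1-t}\,\frac{(q/t)_\infty}{(q)_\infty},
\]
which vanishes only for $t=q,q^2,\dots$.
\end{rmk}

\end{document}
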